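\documentclass[11pt]{amsart}

\usepackage{enumerate}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Stability of positive monad bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

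\begin{abstract}
Positive monads are a standard source of holomorphic bundles for heterotic string compactifications. Anderson, He and Lukas conjectured that such bundles over complete intersection Calabi--Yau $3$--folds are stable. We prove this in every rank, over every smooth subvariety of dimension at least $2$ in a product of projective spaces: for a very general monad map, the kernel and all its Schur powers are stable with respect to every K\"ahler class. In the locally free case, the Hermitian Yang--Mills connections have holonomy exactly $\SU(r)$.

The main tool is a degeneration which removes the gradings of the monad one at a time. It reduces the infinitely many vanishings required by a Hoppe-type criterion to a single residue computation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns the slope stability of kernels of matrices of multihomogeneous polynomials. The question comes from gauge theory. A supersymmetric heterotic compactification requires a Hermitian Yang--Mills (HYM) connection over a Calabi--Yau $3$--fold, and such connections are obtained from stable bundles \cite{UY}. Kernels of polynomial matrices have long been favourite candidates \cite{DG}, because their Chern classes and cohomology are computable. Their stability is much harder to decide.

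Let $X\subset\pp^{n_1}\times\dots\times\pp^{n_m}$ be a smooth, connected, closed complex subvariety of dimension $n\geq2$. Fix integers $r\geq2$, $k\geq1$ and multidegrees $b_i=(b_i^\rho)_\rho$ and $c_j=(c_j^\rho)_\rho$ in $\Z^m$. We consider exact sequences
\begin{equation}\label{eq:monad}
0\longrightarrow V_f\longrightarrow B=\bigoplus_{i=1}^{r+k}\OO_X(b_i)\overset{f}{\longrightarrow}C=\bigoplus_{j=1}^{k}\OO_X(c_j),
\end{equation}
in which $f$ belongs to the vector space $\mc P$ of matrices whose entry $f_{ji}$ is a polynomial of multidegree $c_j-b_i$. Following the physics literature, we call \eqref{eq:monad} a \emph{monad}. It is \emph{non-negative} if
\begin{equation}\label{eq:degrees}
0\leq b_i\leq c_j\quad\text{for all $i,j$},\qquad\sum_ib_i=\sum_jc_j,
\end{equation}
where inequalities are componentwise. It is \emph{positive} if, in addition, every $b_i^\rho$ is positive. For general $f$, the sheaf $V_f$ is reflexive of rank $r$ with trivial determinant, and it is locally free if $r\geq n$.

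Anderson, He and Lukas classified the positive monad bundles of rank $3$, $4$ and $5$ which satisfy the heterotic anomaly condition over favourable complete intersection Calabi--Yau $3$--folds. In Picard rank $1$ they proved stability by Hoppe's criterion \cite{AHL07,Hoppe}. For the full list, of about $7000$ bundles, they verified conditions necessary for stability and conjectured that all of them are stable \cite{AHL08}. To our knowledge, in higher Picard rank this has only been checked in individual cases, see \cite{Anderson,AGHL}. Hoppe's criterion does extend to that setting \cite[Theorem 3]{JMPS}, but it then involves the twists of each exterior power by a whole half-space of line bundles. Moreover, for monads in general the answer depends on the polarisation \cite{AGLO}. Over a single projective space more is known: Bohnhorst and Spindler \cite{BS} settled rank $n$ on $\pp^n$, and higher ranks are treated in \cite{Brenner,Coanda} for one row and in \cite{CHS} for linear entries.

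We prove the conjecture, with no restriction on the rank, on the Chern classes or on $X$. \emph{For a positive monad with $f$ very general, every subsheaf $F\subset V_f$ with $0<\rk F<r$ has $-c_1(F)$ numerically equivalent to a nonzero effective divisor} (Theorem \ref{thm:main}). Hence $V_f$ is stable for all K\"ahler classes at once, including those which do not come from the ambient space. The same holds for every Schur power of $V_f$, and this determines the holonomy of the HYM connections (Corollary \ref{cor:HYM}). Non-negative monads are shown to be semistable for all K\"ahler classes (Theorem \ref{thm:semistable}).

As usual, \emph{very general} means outside a countable union of proper closed subvarieties. Some generality assumption is necessary, see Remark \ref{rem:limits}.

\subsection*{Outline}
In \emph{Section \ref{sec:criterion}} we formulate a specialisation criterion which is independent of the polarisation, and we construct a model sheaf satisfying it. In \emph{Section \ref{sec:semistable}} we show that any one grading of a monad can be removed by a degeneration, which already gives semistability. In \emph{Section \ref{sec:stable}} we keep one or two gradings and degenerate the resulting monads to the model. \emph{Section \ref{sec:HYM}} draws the consequences for gauge theory.

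\section{A stability criterion by specialisation}\label{sec:criterion}

An open subset of $X$ is \emph{big} if its complement has codimension at least $2$. A coherent sheaf on a big open subset has a first Chern class in $\Pic X$, and we denote by $[c_1]$ its numerical class.

Fix an irreducible rational representation $W$ of $\GL_r$; the standard representation suffices for the conjecture. If $E$ is a rank $r$ bundle over a big open subset, let $W(E)$ be the associated bundle and set
$$
\Sigma(E):=\bigl\{(\rk F,[c_1(F)])\ :\ F\subset W(E)\text{ coherent},\ 0<\rk F<\dim W\bigr\}.
$$
This set does not change when $E$ is restricted to a smaller big open subset. In particular, it is defined for torsion-free sheaves on $X$.

\begin{definition}
We say that $E$ is \emph{weakly negative} if, for every $(p,\xi)\in\Sigma(E)$, the class $-\xi$ is represented by an effective divisor, possibly zero. We say that $E$ is \emph{negative} if, moreover, $\xi$ is never zero.
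\end{definition}

The trivial bundle is weakly negative, since the determinant of a subsheaf of a trivial bundle admits a nonzero map to $\OO_X$. If $c_1(E)=0$ and $E$ is negative (resp.\ weakly negative), then the reflexive extension of $W(E)$ to $X$ is slope stable (resp.\ semistable) for every K\"ahler class.

\subsection{Families of bundles over big open subsets}

The following is a variant of the usual proof that stability is an open condition, cf.\ \cite[\S2.3]{HL}.

\begin{criterion}\label{crit}
Let $T$ be a smooth irreducible variety, $0\in T$, and let $\mc E$ be a rank $r$ bundle over an open subset $\Omega\subset X\times T$ whose fibre $\Omega_0$ is big. Then, for very general $t\in T$, the fibre $\Omega_t$ is big and $\Sigma(\mc E_t)\subset\Sigma(\mc E_0)$. In particular, if $\mc E_0$ is (weakly) negative, so is $\mc E_t$.
\end{criterion}

\begin{proof}
The complement of $\Omega$ is proper over $T$, so after shrinking $T$ around $0$ every $\Omega_t$ is big. The line bundle $\det W(\mc E)$ extends to $X\times T$, hence $[c_1(W(\mc E_t))]$ is constant.

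Let $\mc G$ be a coherent extension of $W(\mc E)$ to $X\times T$. The relative Quot scheme of $\mc G$ has countably many irreducible components, each proper over $T$. Take $t$ outside the images of those which do not surject onto $T$. Any $F\subset W(\mc E_t)$ is the restriction to $\Omega_t$ of the kernel of a quotient $\mc G_t\to Q$, and a component containing $Q$ also contains a quotient $\mc G_0\to Q'$. By flatness, $Q$ and $Q'$ have the same rank and the same $[c_1]$. The kernel of $W(\mc E_0)\to Q'|_{\Omega_0}$ therefore has the same rank and $[c_1]$ as $F$.
\end{proof}

The criterion applies to the kernels of a family of maps $\phi_t:\mc B\to\mc C$, where $\mc B$ is a fixed bundle on $X$ and $\mc C$ is either a fixed bundle or a fixed direct sum of line bundles on effective divisors. It is enough that $\phi_0$ be surjective over a big open subset. Indeed, over the open subset of $X\times T$ where $\phi$ is surjective, the kernel is locally free and its formation commutes with restriction to the fibres.

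\subsection{A negative elementary transformation}\label{subsec:model}

Our model is an elementary transformation, in the sense of Maruyama \cite{Maruyama}, of a sum of line bundles indexed by $a\in\Z/r$. It depends on the following data.
\begin{enumerate}[(i)]
\item Finitely many reduced effective divisors $D_\alpha=\{\ell_\alpha=0\}$, pairwise without common components, each with a label $a(\alpha)\in\Z/r$. We put
$$
D:=\sum_\alpha D_\alpha,\qquad L_a:=\OO_X\Bigl(\sum_{a(\alpha)=a}D_\alpha\Bigr),\qquad G_a:=\prod_{a(\alpha)=a}\ell_\alpha\in H^0(L_a).
$$
\item Line bundles $M_\alpha$ on $X$ and maps $g_\alpha:L_{a(\alpha)}\to M_\alpha$ and $\psi_\alpha:L_{a(\alpha)+1}\to M_\alpha$, such that $g_\alpha$ does not vanish identically on any component of $D_\alpha$.
\item For each $a$, an index $\alpha$ with $a(\alpha)=a$ and a point $q_a\in D_\alpha$, lying on no other $D_\beta$, at which $\psi_\alpha$ is nonzero while $\ell_\alpha$ and $g_\alpha$ vanish with independent differentials.
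\end{enumerate}
For $\ep\in\mathbb C$, define
\begin{equation}\label{eq:model}
E_\ep:=\Bigl\{v\in\bigoplus_{a\in\Z/r}L_a\ :\ \bigl(g_\alpha v_{a(\alpha)}+\ep\psi_\alpha v_{a(\alpha)+1}\bigr)\big|_{D_\alpha}=0\ \text{ for all }\alpha\Bigr\}.
\end{equation}

\begin{proposition}\label{prop:model}
There is a disc around $0$ in which $E_\ep$ is negative for all but countably many $\ep$.
\end{proposition}

\begin{proof}
The sections $G_a$ form a global frame of $E_0$. By Criterion \ref{crit}, $E_\ep$ is weakly negative for very general $\ep$. It remains to rule out a sequence $\ep_\nu\to0$, with $\ep_\nu\neq0$, admitting subsheaves $F_\nu\subset W(E_{\ep_\nu})$ of a fixed rank $0<p<\dim W$ with $[c_1(F_\nu)]=0$.

\medskip
\noindent\underline{Local description of $E_\ep$}

Use the frame $(G_a)$ to identify $E_\ep$ with $\OO_X^{\oplus r}$ away from $D$. Let $Y_a\in\mathfrak{sl}_r$ be the elementary matrix sending $e_{a+1}$ to $e_a$. For $a=a(\alpha)$, consider the rational function
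$$
\theta_\alpha:=\frac{\psi_\alpha G_{a+1}}{g_\alpha G_a},
$$
which has at most a simple pole along $D_\alpha$. At a generic point of $D_\alpha$, a vector $w$ of rational functions belongs to $E_\ep$ if and only if $w_a+\ep\theta_\alpha w_{a+1}$ and all $w_{a'}$ with $a'\neq a$ are regular. Equivalently, $\exp(\ep\theta_\alpha Y_a)w$ is regular. The same description then holds for every associated bundle, with $Y_a$ acting in the corresponding representation.

As in Hoppe's criterion \cite{Hoppe,JMPS}, we replace $F_\nu$ by its determinant. Put $N_\nu:=(\det F_\nu)^{-1}$. We obtain a nonzero rational section $\sigma_\nu$ of $\wedge^pW\otimes N_\nu$, regular and with decomposable values away from $D$, such that
\begin{equation}\label{eq:regular}
\exp(\ep_\nu\theta_\alpha Y_{a(\alpha)})\,\sigma_\nu\quad\text{is regular at the generic points of }D_\alpha .
\end{equation}
Since $Y_a$ is nilpotent, the poles of $\sigma_\nu$ have order at most $l:=\dim\wedge^pW$.

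\medskip
\noindent\underline{Passage to the limit}

The scheme $\Pic^\tau X$ of numerically trivial line bundles is projective \cite{Kleiman}. The pairs $(N,[\sigma])$, with $N\in\Pic^\tau X$ and $0\neq\sigma\in H^0(\wedge^pW\otimes N(lD))$, are parametrised by the projectivisation of a coherent sheaf on $\Pic^\tau X$, so they form a compact space. After taking a subsequence and rescaling, $(N_\nu,\sigma_\nu)$ converges to such a pair $(N,\sigma)$. In local trivialisations of a Poincar\'e bundle, the convergence is uniform on compact subsets of $X\setminus D$.

Near a general point of any component of $D_\alpha$, the sections \eqref{eq:regular} are holomorphic, and they converge to $\sigma$ away from $D_\alpha$. By Cauchy's formula, $\sigma$ has no pole there. Thus $\sigma$ is a nonzero regular section of $\wedge^pW\otimes N$. As $N$ is numerically trivial, it is trivial, and $\sigma$ is a constant nonzero decomposable vector of $\wedge^pW$.

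\medskip
\noindent\underline{The residue at $q_a$}

Fix $a$ and take $\alpha$ as in (iii). In local trivialisations near $q_a$, the functions $u=\ell_\alpha$ and $v=g_\alpha$ are part of a coordinate system, and $\theta_\alpha=\eta/(uv)$ with $\eta$ holomorphic and $\eta(q_a)\neq0$. Let $\Gamma$ be a small torus $|u|=|v|=\delta$, with the other coordinates set to zero. Near $q_a$, the section $\sigma_\nu$ has poles only along $u=0$, whereas by \eqref{eq:regular} the section $\exp(\ep_\nu\theta_\alpha Y_a)\sigma_\nu$ has poles only along $v=0$. Both have zero integral against $du\wedge dv$ over $\Gamma$, so
$$
\int_\Gamma\frac{\exp(\ep_\nu\theta_\alpha Y_a)-1}{\ep_\nu}\,\sigma_\nu\;du\wedge dv=0 .
$$
Letting $\nu\to\infty$, we find
$$
0=\int_\Gamma\theta_\alpha Y_a\sigma\;du\wedge dv=(2\pi\sqrt{-1})^2\,\eta(q_a)\,Y_a\sigma(q_a).
$$
The matrices $Y_a$, for $a\in\Z/r$, generate $\mathfrak{sl}_r$. Hence $\sigma$ defines an $\mathfrak{sl}_r$--invariant subspace of $W$ of dimension $p$, contradicting irreducibility.
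\end{proof}

\section{Semistability of non-negative monads}\label{sec:semistable}

We regard a multigraded monad as a superposition of singly graded ones.

\begin{definition}
A \emph{datum} is a pair $(b,c)\in\Z^{r+k}\times\Z^k$ satisfying \eqref{eq:degrees}. A \emph{lower set} for it is a set $S$ of $r$ column indices such that $b_a\leq b_i$ whenever $a\in S$ and $i\notin S$.
\end{definition}

Thus a non-negative monad has one datum $(b^\rho,c^\rho)$ for each factor $\pp^{n_\rho}$. Given a datum and a lower set, we denote the remaining column indices by $\pi(1),\dots,\pi(k)$ and put $d_j:=c_j-b_{\pi(j)}$. Then
\begin{equation}\label{eq:dj}
0\leq d_j\leq c_j-b_a\quad(a\in S),\qquad\sum_jd_j=\sum_{a\in S}b_a.
\end{equation}

\subsection{Monads over the projective line}

\begin{lemma}\label{lem:line}
Let $(b,c)$ be a datum with lower set $S$, and let $s:\OO_{\pp^1}^{\oplus r}\to\bigoplus_{a\in S}\OO_{\pp^1}(b_a)$ be a map whose determinant is nonzero and has only simple zeros. Then there is an exact sequence
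$$
0\longrightarrow\OO_{\pp^1}^{\oplus r}\longrightarrow\bigoplus_i\OO_{\pp^1}(b_i)\overset{u}{\longrightarrow}\bigoplus_j\OO_{\pp^1}(c_j)\longrightarrow0
$$
in which the components of the first map indexed by $S$ form $s$. In particular, a general map $u$ of these degrees is surjective with trivial kernel.
\end{lemma}

\begin{proof}
At each zero $z$ of $\det s$, the image of $s(z)$ is the kernel of a nonzero linear form $\varphi_z$. By \eqref{eq:dj}, we may partition these zeros into sets $Z_j$ of cardinality $d_j$. Let the block $(u_{j,\pi(j')})$ be diagonal, with $u_{j,\pi(j)}$ an equation of $Z_j$. Since $c_j-b_a\geq d_j$, we can choose the other entries by interpolation so that $(u_{ja}(z))_{a\in S}$ is a nonzero multiple of $\varphi_z$ for each $z\in Z_j$. Then $u$ is surjective. Its kernel projects isomorphically onto the subsheaf of $\bigoplus_{a\in S}\OO_{\pp^1}(b_a)$ cut out by the $\varphi_z$, which is the image of $s$.

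For the last assertion, take $s$ diagonal and general, and note that being surjective with trivial kernel is an open condition.
\end{proof}

We write $\mathbf 1_I$ for the indicator vector of a set $I$ of column indices.

\begin{lemma}\label{lem:split}
Every nonzero datum is the sum of two data, one of which has the form $(\mathbf 1_I,e)$ with all $e_j\geq1$.
\end{lemma}

\begin{proof}
Let $\beta\geq1$ be the maximum of the $b_i$, attained $t$ times. As $\sum b_i=\sum c_j\geq k\beta$, at least $k$ of the $b_i$ are positive. Choose $I$ of cardinality $\max(t,k)$, containing all $i$ with $b_i=\beta$ and no $i$ with $b_i=0$. We have $\sum b_i\geq|I|\beta$, so
$$
\sum_j(c_j-\beta+1)\geq|I|\beta-k(\beta-1)\geq|I|\geq k.
$$
Hence there are integers $1\leq e_j\leq c_j-\beta+1$ with sum $|I|$. The remainder is a datum, because $0\leq b_i-\mathbf 1_I(i)\leq\beta-1\leq c_j-e_j$.
\end{proof}

\subsection{Removing a grading}

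By a \emph{list} $\mc L$ we mean a finite sequence of linear systems $U_\rho\subset H^0(\OO_X(h_\rho))$, with $\dim U_\rho\geq2$ and without fixed components, each equipped with a datum $(b^\rho,c^\rho)$. Repetitions are allowed. An element $f$ of
$$
\mc P(\mc L):=\bigoplus_{j,i}\ \bigotimes_\rho\Sym^{c_j^\rho-b_i^\rho}U_\rho
$$
defines a map
$$
\bigoplus_iB_i\longrightarrow\bigoplus_jC_j,\qquad B_i:=\OO_X\Bigl(\sum_\rho b_i^\rho h_\rho\Bigr),\quad C_j:=\OO_X\Bigl(\sum_\rho c_j^\rho h_\rho\Bigr),
$$
with kernel $V_f$. We call a map of bundles \emph{admissible} if it is surjective over a big open subset. By Criterion \ref{crit}, if $f_0\in\mc P(\mc L)$ is admissible, then a very general $f$ is admissible and $\Sigma(V_f)\subset\Sigma(V_{f_0})$.

The next statement is the main reduction. It adapts the familiar degeneration of a curve to a comb with rational teeth: we contract a pencil to a point, and the monad is trivial along the lines which appear in the limit.

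\begin{proposition}\label{prop:pencil}
Let $\mc L'$ be obtained from $\mc L$ by appending a pencil $\langle z_0,z_1\rangle$ with an arbitrary datum $(b,c)$. For every admissible $f_0\in\mc P(\mc L)$, there is an admissible $f\in\mc P(\mc L')$ with $\Sigma(V_f)\subset\Sigma(V_{f_0})$.
\end{proposition}

\begin{proof}
Replacing $z_0,z_1$ by homogeneous coordinates on $\pp^1$, we view $\Phi\in\mc P(\mc L')$ as a map
$$
\Phi:\bigoplus_iB_i\boxtimes\OO_{\pp^1}(b_i)\longrightarrow\bigoplus_jC_j\boxtimes\OO_{\pp^1}(c_j)
$$
over $X\times\pp^1$. Let $\Xi$ be the open set where it is surjective, and $\mc K$ its kernel over $\Xi$. Let $U\subset X$ be the open set of points $x$ such that $\{x\}\times\pp^1\subset\Xi$ and $\mc K$ is trivial on this line.

Evaluation at $(1,0)$ is a linear surjection $\mc P(\mc L')\to\mc P(\mc L)$. If $x$ is outside the base loci of the systems in $\mc L$, evaluation at $x$ is a linear surjection onto the space of maps $u$ in Lemma \ref{lem:line}. Every component of the divisor $Z:=\{z_0=0\}$ contains such a point. So a very general $\Phi$ has the following properties:
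\begin{enumerate}[(a)]
\item $f_1:=\Phi(1,0)$ is admissible and $\Sigma(V_{f_1})\subset\Sigma(V_{f_0})$;
\item $U$ meets every component of $Z$.
\end{enumerate}

Consider the rational map
$$
\gamma:X\times\aff^1\dashrightarrow X\times\pp^1,\qquad(x,t)\mapsto\bigl(x,[z_0(x):tz_1(x)]\bigr),
$$
on the complement of $\{z_0=tz_1=0\}$, and put $\Omega':=\gamma^{-1}(\Xi)$. By cohomology and base change, $\mc K|_{U\times\pp^1}$ is the pullback of its restriction to $U\times\{[1:0]\}$, which is $V_{f_1}|_U$. Since $\gamma$ commutes with the projections to $X$, the bundle $\gamma^*\mc K$ over $\Omega'$ glues with the pullback of $V_{f_1}|_U$ over $U\times\aff^1$. We obtain a bundle $\mc E$ over
$$
\Omega:=\Omega'\cup(U\times\aff^1).
$$
The fibre $\Omega_0$ contains $U$ and every point outside $Z$ at which $f_1$ is surjective. It is therefore big, by (a) and (b), and $\mc E_0\simeq V_{f_1}|_{\Omega_0}$.

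By Criterion \ref{crit}, there is $t\neq0$ with $\Omega_t$ big and $\Sigma(\mc E_t)\subset\Sigma(V_{f_1})$. The set $\Omega_t\setminus\Omega'_t$ lies in the base locus of the pencil, so $\Omega'_t$ is big too. Over $\Omega'_t$, the map $f:=\Phi(z_0,tz_1)\in\mc P(\mc L')$ is surjective with kernel $\mc E_t$.
\end{proof}

\begin{theorem}\label{thm:semistable}
For a non-negative monad \eqref{eq:monad} with $f\in\mc P$ very general, $V_f$ is weakly negative for every $W$. In particular, it is semistable for every K\"ahler class.
\end{theorem}

\begin{proof}
There are countably many $W$, so we may fix one. A factor $\pp^{n_\rho}$ onto which $X$ projects to a point contributes only constants, and may be discarded. In each remaining factor, a general pencil of hyperplanes has no fixed component on $X$.

For the empty list, a constant surjection has kernel $\OO_X^{\oplus r}$, which is weakly negative. Append the above pencils one by one, with the data $(b^\rho,c^\rho)$. Proposition \ref{prop:pencil} yields an admissible element of $\mc P$ with weakly negative kernel, and we apply Criterion \ref{crit} with $T=\mc P$.
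\end{proof}

\section{Stability of positive monads}\label{sec:stable}

Positivity of all the $b_i$ is only needed in one grading.

\begin{theorem}\label{thm:main}
Consider a non-negative monad \eqref{eq:monad} over $X$, with $\dim X\geq2$. Assume that
\begin{enumerate}[(i)]
\item $c_j^\rho>0$ for all $j$ and $\rho$;
\item for some $\rho$, the projection $X\to\pp^{n_\rho}$ is nonconstant and $b_i^\rho>0$ for all $i$.
\end{enumerate}
Both conditions hold for every positive monad. Then, for very general $f\in\mc P$, the sheaf $V_f$ is negative for every irreducible representation $W$. In particular, $V_f$ and the reflexive hulls of all its nonzero Schur powers are stable for every K\"ahler class.
\end{theorem}

The proof occupies the remainder of this section. We fix $W$ and realise the model \eqref{eq:model} from two kinds of short lists. We shall use that a general member of a linear system without fixed components is reduced, and has no component inside a given proper closed subset.

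\subsection{Monads built from a net}

\begin{proposition}\label{prop:net}
Let $\mc L$ consist of a net in $|h|$ defining a dominant map $X\dashrightarrow\pp^2$, with a datum $(b,c)$ in which all $b_i\geq1$. Then some admissible $f\in\mc P(\mc L)$ has negative kernel.
\end{proposition}

\begin{proof}
Identify a lower set $S$ with $\Z/r$. Take $\sum_{a\in S}b_a$ general members $D_\alpha=\{\ell_\alpha=0\}$ of the net. By \eqref{eq:dj}, we can give them labels $a(\alpha)\in S$ and $j(\alpha)\in\{1,\dots,k\}$ so that $a$ occurs $b_a$ times and $j$ occurs $d_j$ times. Then $L_a=\OO_X(b_ah)$. Put
$$
M_\alpha:=\OO_X\bigl((b_{\pi(j(\alpha))}+1)h\bigr),
$$
and let $g_\alpha$ and $\psi_\alpha$ be general ternary forms of the degrees required in \S\ref{subsec:model}. These degrees are at least $1$, because $S$ is a lower set. The plane curves $\ell_\alpha=0$ and $g_\alpha=0$ meet transversally at general points of $\pp^2$. Over such a point there is a point of $X$ outside the base locus at which $X\dashrightarrow\pp^2$ is smooth. Since every label $a$ occurs, condition (iii) of \S\ref{subsec:model} holds. Choose $\ep$ such that $E_\ep$ is negative.

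Set $P_j:=\prod_{j(\alpha)=j}\ell_\alpha$, and let the $j$th row of $f$ be
$$
v\longmapsto P_j\,v_{\pi(j)}+\sum_{j(\alpha)=j}\frac{P_j}{\ell_\alpha}\bigl(g_\alpha v_{a(\alpha)}+\ep\psi_\alpha v_{a(\alpha)+1}\bigr).
$$
Then $f$ is surjective away from $D$ and at the generic points of $D$, so it is admissible. The projection $V_f\to\bigoplus_{a\in S}L_a$ is injective. Its image consists of the vectors for which the above sum is divisible by $P_j$ for every $j$. In codimension $1$ this is condition \eqref{eq:model}, so $V_f\simeq E_\ep$ over a big open subset.
\end{proof}

\subsection{Monads built from two pencils}

\begin{proposition}\label{prop:two}
Let $\mc L$ consist of pencils in $|h_1|$ and $|h_2|$ defining a dominant map $(x,y):X\dashrightarrow\pp^1\times\pp^1$. Suppose that the first carries a datum $(b,c)$ with all $b_i\geq1$, and the second a datum $(\mathbf 1_I,e)$ with all $e_j\geq1$. Then some admissible $f\in\mc P(\mc L)$ has negative kernel.
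\end{proposition}

\begin{proof}
Since $|I|=\sum e_j$, we can write
$$
I=K\sqcup I_1\sqcup\dots\sqcup I_k,\qquad|K|=k,\quad|I_j|=e_j-1.
$$
Let $J$ be the set of all column indices outside $K$, so that $|J|=r$. Take general members $\lambda$ and $\lambda_i$, for $i\in J$, of the second pencil, and put $D_i:=\{\lambda_i=0\}$. As $(x,y)$ is dominant, $x$ is nonconstant on every component of every $D_i$. So no nonzero binary form in $x$ vanishes on such a component.

For a tuple $s=(s_i)_{i\in J}$ of nonzero maps $s_i:\OO_{\pp^1}^{\oplus r}\to\OO_{\pp^1}(b_i)$, pulled back by $x$, define
$$
E(s):=\bigl\{w\in\OO_X(h_2)^{\oplus r}\ :\ s_i(w)|_{D_i}=0\ \text{ for all }i\in J\bigr\}.
$$

\medskip
\noindent\underline{Choice of a monad in the variable $x$}

Identify a lower set $S$ for $(b,c)$ with $\Z/r$, and choose a bijection $\iota:J\to S$ which is the identity on $J\cap S$. For $a\in S$, take general binary forms $g_a,\psi_a$ of degree $b_a\geq1$, and set
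$$
s^0_a(w):=g_aw_a+\ep\psi_aw_{a+1}.
$$
The sheaf $E\bigl((s^0_{\iota(i)})_{i\in J}\bigr)$, defined by the same formula, is the model \eqref{eq:model} in which $D_i$ has label $\iota(i)$. For $q_{\iota(i)}$ we take a point outside the base loci, at which $(x,y)$ is smooth, lying over a root of $g_{\iota(i)}$ and the root of $\lambda_i$. Choose $\ep$ such that this sheaf is negative and $\det(s^0_a)_{a\in S}$ has simple zeros. The latter condition holds at $\ep=0$, hence for all but finitely many $\ep$.

Lemma \ref{lem:line} completes $(s^0_a)_{a\in S}$ to an inclusion $s^0:\OO_{\pp^1}^{\oplus r}\to\bigoplus_i\OO_{\pp^1}(b_i)$ with cokernel $\bigoplus_j\OO_{\pp^1}(c_j)$. For $i\in J\setminus S$, choose a nonzero form $m_i$ of degree $b_i-b_{\iota(i)}\geq0$, and put
$$
s_i:=\kappa s_i^0+m_is^0_{\iota(i)}.
$$
Put $s_i:=s^0_i$ for all other $i$, and write $s_J:=(s_i)_{i\in J}$. At $\kappa=0$, the sheaf $E(s_J)$ is the negative model above, and $\det s_J\neq0$. By Criterion \ref{crit}, both properties hold for some $\kappa\neq0$, which we now fix. Then $s$ differs from $s^0$ by an automorphism of $\bigoplus_i\OO_{\pp^1}(b_i)$. Hence $s$ is the kernel of a surjection $u=(u_{ji})$ onto $\bigoplus_j\OO_{\pp^1}(c_j)$. Since $\det s_J\neq0$, the block $u_K$ of columns in $K$ has nonzero determinant.

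\medskip
\noindent\underline{An auxiliary monad}

Set
$$
B':=\bigoplus_{i\in K}\OO_X(b_ih_1+h_2)\oplus\bigoplus_{i\in J}\OO_X(b_ih_1),\qquad C':=\bigoplus_j\OO_X(c_jh_1+h_2).
$$
For $i\in I_j$, choose a nonzero form $\chi_i$ in $x$ of degree $c_j-b_i$. Define $f':B'\to C'$, depending on a parameter $\tau$, by
$$
f'_{ji}:=\begin{cases}
u_{ji},&i\in K,\\
\lambda_iu_{ji},&i\in J\setminus I_j,\\
\lambda_iu_{ji}+\tau\lambda\chi_i,&i\in I_j.
\end{cases}
$$
Suppose $\tau=0$. Then $f'$ is surjective away from the $D_i$ and the base locus of $x$. It is also surjective where $\det u_K\neq0$, so it is admissible. A vector $v$ lies in its kernel if and only if
$$
\bigl((v_i)_{i\in K},(\lambda_iv_i)_{i\in J}\bigr)
$$
is annihilated by $u$. Away from the base locus of $x$, this means that the displayed vector equals $s(w)$ for a unique $w\in\OO_X(h_2)^{\oplus r}$. Thus $\ker f'\simeq E(s_J)$ over a big open subset. By Criterion \ref{crit}, we can fix $\tau\neq0$ for which $f'$ is admissible with negative kernel.

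\medskip
\noindent\underline{The monad of the prescribed degrees}

Let $R_j:=\prod_{i\in I_j}\lambda_i$, of degree $e_j-1$, and define
$$
f_{ji}:=\begin{cases}R_jf'_{ji}/\lambda_i,&i\in I\setminus K,\\ R_jf'_{ji},&\text{otherwise}.\end{cases}
$$
For $i\in I\setminus K$, the form $\lambda_i$ divides $R_j$ if $i\in I_j$, and divides $f'_{ji}$ if not. So $f_{ji}$ is a polynomial, of degree $e_j-\mathbf 1_I(i)$ in the second pencil, and $f\in\mc P(\mc L)$.

Let $\Lambda$ be the diagonal map which multiplies the summand $i$ of $B'$ by $\lambda_i$ for $i\in I\setminus K$, and by $1$ otherwise. Then $f\Lambda=\operatorname{diag}(R_j)f'$. Hence $\Lambda$ embeds $\ker f'$ into $V_f$, isomorphically away from the $D_i$ with $i\in I\setminus K$. If $i\in I_j$, then at a generic point of $D_i$ the $j$th row of $f$ has exactly one nonzero entry, namely $f_{ji}=\tau\lambda\chi_iR_j/\lambda_i$. So the $i$th component of any local section of $V_f$ is divisible by $\lambda_i$, and $\ker f'\simeq V_f$ over a big open subset.

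It follows that $V_f$ is negative and that $c_1(V_f)=c_1(B')-c_1(C')=0$. The cokernel of $f$ is then a torsion sheaf with vanishing first Chern class, so $f$ is admissible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

As before, we fix $W$ and discard the factors onto which $X$ projects to a point. Number the factors so that (ii) holds for $\rho=1$.

Suppose first that the image of $X$ in $\pp^{n_1}$ has dimension at least $2$. A general net of hyperplanes then has no fixed component on $X$ and defines a dominant map to $\pp^2$. Apply Proposition \ref{prop:net} with the datum $(b^1,c^1)$. Then use Proposition \ref{prop:pencil} to append, for each $\rho\geq2$, a general pencil of hyperplanes with the datum $(b^\rho,c^\rho)$.

Suppose instead that this image is a curve. Since $\dim X\geq2$, there is another factor, say $\rho=2$, such that general pencils of hyperplanes in the first two factors define a dominant map to $\pp^1\times\pp^1$. By (i) and Lemma \ref{lem:split}, we can write
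$$
(b^2,c^2)=(\mathbf 1_I,e)+(b'',c'').
$$
Apply Proposition \ref{prop:two} with the data $(b^1,c^1)$ and $(\mathbf 1_I,e)$. Then use Proposition \ref{prop:pencil} to append the second pencil once more, with the datum $(b'',c'')$, and a general pencil with the datum $(b^\rho,c^\rho)$ for each $\rho\geq3$.

In both cases, multiplying out the entries gives an admissible element of $\mc P$ with negative kernel. Criterion \ref{crit}, with $T=\mc P$, concludes the proof.\qed

\section{Hermitian Yang--Mills connections on positive monads}\label{sec:HYM}

Stability of all associated bundles determines the holonomy, as in the work of Balaji and Koll\'ar \cite{BK}. For $n=3$ and $r=3,4,5$, the following statement covers every bundle in the classification of \cite{AHL08}.

\begin{corollary}\label{cor:HYM}
Consider a positive monad \eqref{eq:monad} of rank $r\geq n=\dim X\geq2$.
\begin{enumerate}[(i)]
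\item For each ample class, $V_f$ is a stable bundle for all $f$ in a dense Zariski open subset of $\mc P$.
\item For very general $f$ and every K\"ahler metric $\omega$ on $X$, the bundle $V_f$ admits an HYM connection, whose holonomy is exactly $\SU(r)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The space $\mc P$ generates $\mc Hom(B,C)$, and the non-surjective matrices have codimension $r+1>n$. So a general $f$ is surjective and $V_f$ is locally free. Now (i) follows from Theorem \ref{thm:main} and the openness of slope stability \cite[\S2.3]{HL}.

In (ii), the connection exists by \cite{UY}. Its holonomy lies in $\SU(r)$, since $\det V_f\simeq\OO_X$. If the closure of the holonomy were a proper subgroup, then by the Peter--Weyl theorem it would fix a nonzero vector in some nontrivial irreducible representation $W$. This would give a nonzero parallel, hence holomorphic, section of the stable bundle $W(V_f)$, which has degree $0$ and rank at least $2$. That is impossible, so the holonomy is dense, and its Lie algebra is an ideal of $\mathfrak{su}(r)$.

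It remains to see that the connection is not flat. Let $\beta\in\Z^m$ be the componentwise maximum of the $b_i$. Identifying multidegrees with divisor classes, we have
$$
2c_2(V_f)=\sum_jc_j^2-\sum_ib_i^2=\sum_jc_j\cdot(c_j-\beta)+\sum_ib_i\cdot(\beta-b_i).
$$
Each term on the right is the product of an ample class and a nef class, and the nef classes add up to the ample class $r\beta$. Hence $c_2(V_f)\cdot[\omega]^{n-2}>0$.
\end{proof}

With a single grading, positivity is also necessary. For general maps and integral slope, the numerical criterion of Bohnhorst and Spindler \cite{BS} thus holds in every rank and over every variety.

\begin{corollary}
Let $X\subset\pp^N$ be smooth and connected of dimension at least $2$, and let $b_i\leq c_j$ be integers such that $\mu:=\frac1r(\sum b_i-\sum c_j)$ is an integer. Then the kernel of a very general matrix \eqref{eq:monad} is stable if and only if $b_i>\mu$ for all $i$.
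\end{corollary}

\begin{proof}
After a twist, $\mu=0$, and sufficiency is Theorem \ref{thm:main}. Conversely, for general $f$ each projection $V_f\to\OO_X(b_i)$ is nonzero. If $b_i\leq0$, its image is a rank $1$ quotient of non-positive degree.
\end{proof}

\begin{remark}\label{rem:limits}
Stability can fail for special surjections. If $r>n$, one column of $f$ may be set to zero without destroying surjectivity, and then $V_f$ has an ample line bundle as a direct summand. In particular, our results make no claim about maps constrained to be equivariant under a finite group. For non-negative monads outside the hypotheses of Theorem \ref{thm:main}, we have proved semistability only.
\end{remark}

\end{document}
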